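\documentclass[runningheads,11pt]{llncs}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsf{opt}}
\newcommand{\prob}{\textsf{ums}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\up}[1]{\langle #1\rangle}

\begin{document}
\title{EPTAS with an Almost Optimal Running Time for Load Balancing with a Non-renewable Resource}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Almost Optimal EPTAS for Load Balancing with a Non-renewable Resource}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
We study non-preemptive scheduling on uniformly related machines where the jobs draw on a common stock of a non-renewable resource that is replenished at given dates. The cost is a convex combination of the makespan and the sum of the $\phi$-th powers of the loads. Jaykrishnan and Levin gave an EPTAS whose running time is doubly exponential in $1/\eps$. We give an EPTAS with running time $2^{O(\eps^{-2}\log^3(1/\eps))}+\poly(|I|)$, which improves to $2^{O(\eps^{-2}\log^2(1/\eps))}+\poly(|I|)$ for the makespan. We also prove that, under the Exponential Time Hypothesis, no scheme runs in time $2^{o(\eps^{-2}\log(1/\eps))}\cdot\poly(|I|)$. Hence, up to logarithmic factors, the optimal exponent is $1/\eps^2$, whereas for the makespan without the resource it is $1/\eps$.
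\end{abstract}

\section{Introduction}
An instance $I$ of problem \prob\ has $n$ jobs, $m$ uniformly related machines, and one non-renewable resource. Job $j$ has a size $p_j>0$ and a demand $d_j\geq 0$. Machine $i$ has a speed $s_i>0$ and needs $p_j/s_i$ time units for job $j$. The speeds are scaled so that machine $1$ is a fastest machine and $s_1=1$. Quantities $q_1,\ldots,q_e$ of the resource arrive at dates $0\le u_1<\cdots<u_e$, and $Q(t)$ denotes the total quantity that arrives up to and including time $t$. All numbers are rationals encoded in binary. Jobs and machines are listed one by one, and $|I|$ is the encoding length.

A schedule gives every job $j$ a machine and a starting time $S_j\ge0$. It is feasible if the jobs of each machine run without interruption and without overlap, and
\begin{align*}
\sum_{j:S_j\leq t}d_j\leq Q(t)\qquad\text{for all } t\geq 0\ .
\end{align*}
We assume that $\sum_j d_j\le Q(u_e)$, as otherwise no schedule is feasible. The load $\Lambda_i$ of machine $i$ is the time at which its last job ends, or zero if it has no job. For rational constants $\psi\in[0,1]$ and $\phi>1$, we seek a feasible schedule $\sigma$ that minimizes
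\begin{align*}
obj(\sigma)=\psi\max_i\Lambda_i+(1-\psi)\sum_i\Lambda_i^\phi\ .
\end{align*}

Jaykrishnan and Levin \cite{JL21} gave an approximation scheme for \prob\ with running time
\[
2^{2^{O(\eps^{-2}\log^3(1/\eps))}}\cdot\poly(|I|)\ .
\]
We remove one level of exponentiation (Theorem \ref{thm:main}), and we show that the resulting exponent is optimal up to logarithmic factors (Theorem \ref{thm:lower}). The exponents are as follows, where the lower bounds assume the Exponential Time Hypothesis (ETH).
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Objective & Upper bound & Lower bound\\ \hline
$\psi=1$ (makespan) & $O(\eps^{-2}\log^2(1/\eps))$ & $\Omega(\eps^{-2}\log(1/\eps))$\\
$0\le \psi<1$ & $O(\eps^{-2}\log^3(1/\eps))$ & $\Omega(\eps^{-2}\log(1/\eps))$ if $\psi>0$\\ \hline
\end{tabular}
\end{center}
For $\psi>0$, an exponent of $\Omega(\eps^{-2})$ is needed even on identical machines. The bounds of the second row also hold for the $\ell_\phi$-norm when $\phi$ is part of the input (Remark \ref{rem:norm}). We do not determine the exact power of the logarithm, and our lower bound does not cover the case where $\psi=0$ and $\phi$ is fixed.

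\paragraph{Definitions of approximation algorithms.}
An approximation scheme receives an instance and a number $\eps>0$, and returns a feasible solution whose cost is at most $1+\eps$ times the optimum. It is a PTAS if it takes polynomial time for each fixed $\eps$. It is an EPTAS if it takes time $f(1/\eps)\cdot\poly(|I|)$ for a computable function $f$ and a polynomial that does not depend on $\eps$. By the inequality $ab\leq a^2+b^2$, the bounds $2^{O(g(1/\eps))}\cdot\poly(|I|)$ and $2^{O(g(1/\eps))}+\poly(|I|)$ are interchangeable. ETH states that for some $\delta>0$, 3-SAT with $N$ variables cannot be solved in time $O(2^{\delta N})$. By the sparsification lemma \cite{IPZ01}, one may equivalently let $N$ be the number of clauses.

\paragraph{Notation and preliminaries.}
We write $\opt$ for the optimal cost, $m(s)$ for the number of machines of speed $s$, and $p_{\min}$ and $s_{\min}$ for the least size and speed. It is enough to obtain the ratio $(1+\eps)^{O(1)}$ when $1/\eps$ is a sufficiently large integer. Two facts are used throughout. First, delaying jobs never violates the resource constraint. Second, if each entry of the sorted load vector grows by a factor of at most $\alpha\ge1$, then the cost grows by a factor of at most $\alpha^\phi$.

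\paragraph{Previous studies of scheduling with non-renewable resources.}
The model goes back to Carlier and Rinnooy Kan \cite{CR82} and S{\l}owi\'nski \cite{Slo84}. Grigoriev et al.\ \cite{GHK05} gave approximation algorithms for one machine. For the makespan on an arbitrary number of identical machines, Gy\"orgyi \cite{Gyo17} found a PTAS for one resource, and Gy\"orgyi and Kis \cite{GK17} proved APX-hardness for two resources. Thus the restriction to one resource is necessary. To our knowledge, the scheme of \cite{JL21} was so far the only EPTAS for \prob.

\paragraph{Earlier approximation schemes for the problem without the resource.}
For the makespan on uniformly related machines, the PTAS of Hochbaum and Shmoys \cite{HS88} was followed by the EPTAS of Jansen \cite{Jan10} and by several faster ones \cite{JKV20,BBJMS23,JSS25}. The best bound we know of is $2^{O(\eps^{-1}\log(1/\eps))}+\poly(|I|)$, due to Jansen \cite{Jan26}. Chen et al.\ \cite{CJZ13} showed that ETH excludes the exponent $O(\eps^{-(1-\delta)})$ for every $\delta>0$. Epstein and Levin \cite{EL14} gave an EPTAS for the $\ell_\phi$-norm, and Kones and Levin \cite{KL19} gave one for the combined objective. For the $\ell_\phi$-norm on identical machines, Chen et al.\ \cite{CTV21} achieved the exponent $\tilde O(\eps^{-1/2})$. By our lower bound, the nearly linear exponents known for the makespan cannot be extended to \prob\ unless ETH fails.

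\paragraph{Outline of the scheme.}
Sections \ref{sec:round} and \ref{sec:char} describe near-optimal schedules by configurations. There we follow \cite{JL21}. We also take from that paper the plan of treating machines with little work fractionally, serving jobs of equal size in order of demand, and appending the leftover jobs to one fast machine.

The double exponential in \cite{JL21} comes from having an integer variable for each configuration with much work. One could instead guess the support of an integer solution, as in \cite{Jan10}. However, the support may have about $\eps^{-2}$ configurations, each with $1/\eps$ or more jobs, which makes this guess too expensive. The exchange and merging arguments of \cite{JKV20,Jan26} do not apply directly either, because they disregard the times at which jobs start.

We view a configuration as a walk in a network with a coarse time axis, in the spirit of arc-flow models \cite{VdC99}. An arbitrary walk in this network is useless, because its rounding errors add up. A prefix of one configuration followed by a suffix of another, however, incurs only one rounding error. Our main lemma (Lemma \ref{lem:splice}) uses such walks to round a fractional solution \emph{exactly}. It requires only that $\tilde O(\eps^{-2})$ guessed steps of the network are used often, and that equally many linear forms are integral. The guess is made in Section \ref{sec:guess}, the mixed-integer linear program (MILP) is given in Section \ref{sec:milp}, and its solution is turned into a schedule in Section \ref{sec:use}. Imposing integrality on a few linear forms is an idea from \cite{BHWZ15,PSW19}. The lower bound is proved in Section \ref{sec:lower}, which can be read on its own.

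\section{Rounding}\label{sec:round}
In Sections \ref{sec:round}--\ref{sec:use}, a \emph{power} is an integer power of $1+\eps$. We round each size up and each speed down to a power. The demands and the supply are not changed.

\begin{proposition}\label{prop:round}
Rounding increases the optimal cost by a factor of at most $(1+\eps)^{2\phi}$. A feasible schedule of the rounded instance is feasible for the original instance, at no larger cost.
\end{proposition}
\begin{proof}
Every processing time grows by a factor in $[1,(1+\eps)^2]$. For the first claim, multiply all starting times by $(1+\eps)^2$. For the second claim, keep the starting times.
\qed\end{proof}

From now on $I$ and $\opt$ refer to the rounded instance. Let $\kappa$ be the largest power not exceeding $\eps^{11}$, and let $L$ be the number of powers in $[\eps^{24},1]$. Then $1/\eps\le L=O(\eps^{-1}\log(1/\eps))$, and no interval $[\eps^{24}x,x]$ contains more than $L$ powers. We take $\eps$ small enough that
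\begin{equation}\label{eq:small}
70L^2\leq\eps^{-3}\ .
\end{equation}
Finally, let $\tau=L$ if $\psi<1$, and let $\tau=1/\eps$ if $\psi=1$.

\section{Characterization of near-optimal solutions}\label{sec:char}
Let $\Gamma=u_e+\sum_jp_j/s_{\min}$. The first lemma is a variant of \cite[Lemma 1]{JL21}.

\begin{lemma}\label{lem:fast}
Some feasible schedule of cost at most $(1+\eps)^\phi\opt$ has makespan at most $2\Gamma$ and attains it on a machine of speed at least $\eps$.
\end{lemma}
\begin{proof}
Take an optimal schedule in which no machine waits for a job after time $u_e$. Its makespan $C$ is at most $\Gamma$. Suppose that $C$ is attained on a machine of speed less than $\eps$. The jobs of this machine have total size at most $\eps C$. Run them on machine $1$ from time $C$ on. Now machine $1$ attains the makespan, which is at most $(1+\eps)C$, and the other machine is empty.
\qed\end{proof}

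\paragraph{Load bounds and dates.}
Let $W$ be a power, which will be the largest load bound.
\begin{itemize}
\item If $\psi<1$, the \emph{load bounds} are the powers in $[p_{\min},W]$, and the \emph{dates} are the powers not exceeding $W$.
\item If $\psi=1$, the only load bound is $W$, and the dates are $\eps W,2\eps W,\ldots,W$.
\end{itemize}
No interval $[\eps^{24}x,x]$ contains more than $\tau$ dates. Let $\up{\theta}$ be the smallest date that is at least $\theta$. For every load bound $w$,
\begin{equation}\label{eq:date}
\theta\leq\up{\theta}\leq\min\{w,\theta+\eps w\}\qquad\text{for }0<\theta\leq w\ .
\end{equation}
A \emph{class} is a pair $(s,w)$ of a machine speed and a load bound.

\paragraph{Containers.}
A \emph{container} is either a \emph{slot} or a \emph{bag}. Its \emph{type} $g$ specifies which of the two it is, a size $P_g$ that is a power, and a date $r_g$, called its release date. A slot \emph{accepts} the jobs of size exactly $P_g$, and a bag accepts the jobs of size at most $\eps P_g$. A type is \emph{admissible} for the class $(s,w)$ if $r_g\in[\eps w,w]$ and it is either a slot with $P_g\in(\eps\kappa sw,sw]$ or a bag with $P_g=\kappa sw$. Each class has at most $2L\tau$ admissible types. We consider only types that are admissible for some class.

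\paragraph{Configurations.}
Consider a non-empty multiset of containers that are admissible for $(s,w)$. Its \emph{timetable} runs them at speed $s$ in non-decreasing order of release dates, with ties broken by a fixed rule. Each container starts as early as possible, but not before its release date. The timetable ends at time
\begin{equation}\label{eq:end}
\max_r\Big(r+\frac1s\cdot(\text{total size of the containers with release date at least }r)\Big),
\end{equation}
where $r$ ranges over the release dates in the multiset. If this time is at most $w$, then the class and the multiset form a \emph{configuration} $c$. We write $(s_c,w_c)$ for its class and $n_c(g)$ for its number of containers of type $g$.

A configuration has fewer than $1/(\eps\kappa)\le 2\eps^{-12}$ containers. So a class has $2^{O(L\tau\log(1/\eps))}$ configurations, and we list them all. The number of classes is polynomial in $|I|$ and $1/\eps$.

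\paragraph{A linear system.}
There is a counter $z_c\geq0$ for each configuration $c$, and a variable $x_{jg}\geq0$ for each job $j$ and type $g$. We fix $x_{jg}=0$ unless $g$ accepts $j$. With the abbreviation $N_g=\sum_cn_c(g)z_c$, the constraints are
\begin{align}
\sum_gx_{jg}&=1 &&\text{for every job }j\ ,\label{c:assign}\\
\sum_jx_{jg}&=N_g &&\text{for every slot type }g\ ,\label{c:slot}\\
\sum_jp_jx_{jg}&\leq P_gN_g &&\text{for every bag type }g\ ,\label{c:bag}\\
\sum_{g:r_g\leq r}\sum_jd_jx_{jg}&\leq Q(r) &&\text{for every release date }r\ ,\label{c:res}\\
\sum_{c:s_c=s}z_c&\leq m(s) &&\text{for every speed }s\ ,\label{c:mach}\\
\sum_{c:s_c\geq\eps,\,w_c=W}z_c&\geq1\ .\label{c:fast}
\end{align}
The value of a solution is $\val(z)=\psi W+(1-\psi)\sum_cw_c^\phi z_c$.

\begin{lemma}\label{lem:system}
For some power $W\in[p_{\min},4\Gamma]$, the system \eqref{c:assign}--\eqref{c:fast} has an integer solution of value at most $(1+\eps)^{7\phi}\opt$.
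\end{lemma}
\begin{proof}
Take the schedule of Lemma \ref{lem:fast} and ignore its empty machines. Let $\bar\Lambda_i$ be $\Lambda_i$ if $\psi<1$, and the makespan if $\psi=1$. Let $w_i$ be the smallest power that is at least $(1+5\eps)\bar\Lambda_i$, and let $W=\max_iw_i$. Then $w_i\leq(1+\eps)^6\bar\Lambda_i\leq2\bar\Lambda_i$.

Give each job $j$ of machine $i$ the date $r(j)=\up{\max\{S_j,\eps w_i\}}$. By \eqref{eq:date}, we have $r(j)\in[\eps w_i,w_i]$ and $S_j\leq r(j)\leq S_j+2\eps w_i$. If $p_j>\eps\kappa s_iw_i$, create a slot of size $p_j$ and release date $r(j)$. Group the other jobs of the machine by their dates. For a group with date $r$ and total size $V$, create $\lceil V/(\kappa s_iw_i)\rceil$ bags of size $\kappa s_iw_i$ and release date $r$. Set $x_{jg}=1$ for the type $g$ created for job $j$ or for its group.

The jobs of machine $i$ with $r(j)\geq r$ run within $[r-2\eps w_i,\Lambda_i]$, and rounding up adds less than one bag for each of at most $L$ dates. Hence \eqref{eq:end} is at most
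\[
\Lambda_i+2\eps w_i+L\kappa w_i\leq(1+5\eps)\bar\Lambda_i\leq w_i\ .
\]
So the containers of machine $i$ form a configuration of class $(s_i,w_i)$. Let $z$ count these configurations. Constraint \eqref{c:res} holds because $r(j)\geq S_j$, and \eqref{c:fast} holds by Lemma \ref{lem:fast}. The other constraints hold by construction. The bound on the value follows from $w_i\leq(1+\eps)^6\bar\Lambda_i$.
\qed\end{proof}

\section{Guessing}\label{sec:guess}
We first guess $W$, that is, we try all powers in $[p_{\min},4\Gamma]$. A class $(s,w)$ and its configurations are \emph{major} if $sw>\kappa W$, and \emph{minor} otherwise. A type is major if it is admissible for a major class. In a major class, $s>\kappa$ and $w>\kappa W$. Since $\eps\kappa^2\geq\eps^{24}$, the sizes and release dates of major types lie in $[\eps^{24}W,W]$. So the major classes use at most $L$ speeds, there are at most $L\tau$ major classes, and there are at most $2L\tau$ major types.

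The \emph{profile} $\pi(c)$ of a major configuration $c$ is a vector indexed by the major types and major classes. Its entry is $n_c(g)$ for a type $g$, it is $1$ for the class of $c$, and it is $0$ for the other classes. The constraints \eqref{c:assign}--\eqref{c:fast} and the value depend on the major counters only through $\sum_cz_c\pi(c)$.

\paragraph{Walks.}
For each speed $s$ of a major class, there is a \emph{source} $(s,0)$, a \emph{sink} $(s,\infty)$, and an \emph{inner node} $(s,t)$ for each date $t\in[\eps^{24}W,W]$. A \emph{step} consists of a tail node, a head node, and a label, which is a major type or a major class.

Let $c$ be a major configuration of class $(s,w)$, and let its containers end at times $\theta_1<\cdots<\theta_l$ in its timetable. These times lie in $[\eps w,w]$. The \emph{walk} of $c$ is
\[
(s,0)\to(s,\up{\theta_1})\to\cdots\to(s,\up{\theta_l})\to(s,\infty)\ .
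\]
Its first $l$ steps are labelled by the types of the containers, and its last step by the class $(s,w)$. Loops and repeated steps may occur. A walk has at most $\eps^{-13}$ steps. We write $f\in c$ if the step $f$ occurs in the walk of $c$.

The total number of nodes and labels is at most $L(\tau+2)+3L\tau\leq D$, where
\[
D=5L\tau\ .
\]
By \eqref{eq:small}, $14D\leq\eps^{-3}$. In particular, there are at most $D^3\leq\eps^{-9}$ steps. Give each node and each label its own coordinate of $\mathbb Z^D$, and define for each step $f$
\[
a(f)=\mathbf 1_{\mathrm{head}(f)}-\mathbf 1_{\mathrm{tail}(f)}+\mathbf 1_{\mathrm{label}(f)}\ .
\]
Let $a(c)$ be the sum of these vectors along the walk of $c$. It is zero at every inner node, and its label coordinates form $\pi(c)$. A set $B$ of steps \emph{spans} a step $f$ if $a(f)=\sum_{b\in B}\chi_{fb}\,a(b)$ for some coefficients $\chi_{fb}\in\{-1,0,1\}$.

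\begin{lemma}\label{lem:basis}
From every multiset of major configurations, one can remove at most $\eps^{-29}$ members and choose a set $B$ of at most $7D$ steps such that
\begin{enumerate}
\item $B$ spans every step of every remaining member, and
\item every step of $B$ occurs in at least $\eps^{-20}$ remaining members.
\end{enumerate}
\end{lemma}
\begin{proof}
As long as some step occurs in at least one but fewer than $\eps^{-20}$ members, remove these members. This happens at most once per step, so at most $\eps^{-29}$ members are removed. Let $F$ be the set of steps that still occur. Each of them occurs in at least $\eps^{-20}$ remaining members.

Let $B\subseteq F$ be inclusion-wise maximal such that the sums $\sum_{b\in B'}a(b)$, for $B'\subseteq B$, are pairwise distinct. The set $B$ spans its own steps. For $f\in F\setminus B$, two different subsets of $B\cup\{f\}$ have equal sums. After deleting their common elements, exactly one of them contains $f$. So $B$ spans $f$.

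We bound $|B|$ by the counting argument of Eisenbrand and Shmonin \cite{ES06}, in the form used in \cite{BBJMS23}. Every subset sum has $\ell_1$-norm at most $3|B|$. With $\xi=|B|/D$, this gives
\[
2^{|B|}\leq2^D\binom{3|B|+D}{D}\leq\big(2\mathrm e(3\xi+1)\big)^D .
\]
The inequality $2^\xi\leq2\mathrm e(3\xi+1)$ fails for all $\xi\geq7$.
\qed\end{proof}

We guess the set $B$ and the sum $\pi^0$ of the profiles of the removed members. The members themselves are not guessed.

\begin{lemma}\label{lem:guesses}
In time $2^{O(D\log(1/\eps))}\cdot\poly(|I|)$ we can list all guesses $(W,B,\pi^0)$ and compute the following for each of them:
\begin{enumerate}
\item non-negative integers $z^0_c$, one for each major configuration, with $\sum_cz^0_c\pi(c)=\pi^0$;
\item the steps $f$ spanned by $B$, each with one choice of coefficients $\chi_{fb}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of values of $W$ is polynomial in $|I|$ and $1/\eps$. For each of them there are at most $(\eps^{-9}+1)^{7D}$ sets $B$. A sum of at most $\eps^{-29}$ profiles has entries in $\{0,\ldots,\eps^{-42}\}$, so there are at most $(\eps^{-42}+1)^D$ such sums. We generate them from the zero vector in $\eps^{-29}$ rounds. In each round we add every profile to every sum found so far, and we store one representation of each new sum. For the second item, we try all $3^{|B|}$ coefficient vectors.
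\qed\end{proof}

\section{The mixed-integer linear program}\label{sec:milp}
Fix a guess. A major configuration $c$ is \emph{regular} if $B$ spans all steps of its walk. In this case let $\chi_{cb}$ be the sum of $\chi_{fb}$ over the steps $f$ of the walk, counted with multiplicity. Then $\chi_{cb}$ is an integer, and
\begin{equation}\label{eq:chi}
|\chi_{cb}|\leq\eps^{-13}\ ,\qquad a(c)=\sum_{b\in B}\chi_{cb}\,a(b)\ .
\end{equation}

\paragraph{The decision variables of the MILP.}
We keep the variables $x_{jg}$ and $z_c$. We add a variable $z^1_c\geq0$ for each major configuration, which is fixed to zero unless $c$ is regular. All these variables may be fractional. The only integer variables are $y_b\in\mathbb Z$ for $b\in B$.

\paragraph{The MILP.}
We minimize $\val(z)$ subject to \eqref{c:assign}--\eqref{c:fast} and
\begin{align}
z_c&=z^0_c+z^1_c&&\text{for every major }c\ ,\label{c:split}\\
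\sum_{c\text{ regular}:\ b\in c}z^1_c&\geq\eps^{-20}&&\text{for every }b\in B\ ,\label{c:heavy}\\
\sum_{c\text{ regular}}\chi_{cb}\,z^1_c&=y_b&&\text{for every }b\in B\ .\label{c:int}
\end{align}
By the algorithm of Lenstra and Kannan \cite{Len83,Kan87} (see also \cite[Section 2]{BBJMS23}), a MILP with $d$ integer variables can be solved in time $2^{O(d\log d)}$ times a polynomial in its encoding length. Here $d\leq7D$, and the encoding length is $2^{O(D\log(1/\eps))}\cdot\poly(|I|)$.

\section{Using the MILP}\label{sec:use}
We first show that the MILP has a cheap solution for some guess. Then we show that any solution, for any guess, yields a schedule of nearly the same cost.

\begin{theorem}\label{thm:relax}
For some guess, the MILP has a solution of value at most $(1+\eps)^{7\phi}\opt$.
\end{theorem}
\begin{proof}
Take $W$ and the solution of Lemma \ref{lem:system}, and apply Lemma \ref{lem:basis} to its major configurations. This determines $B$ and $\pi^0$. Let $z^1$ count the remaining members. They are regular and satisfy \eqref{c:heavy}, and the numbers $y_b$ defined by \eqref{c:int} are integers. Replace the removed members by those counted by $z^0$. The sum of the profiles does not change, so \eqref{c:assign}--\eqref{c:fast} still hold and the value is the same.
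\qed\end{proof}

\subsection{Transforming the MILP solution into a schedule}
\begin{theorem}\label{thm:transform}
Any solution of the MILP can be transformed into a feasible schedule of cost at most $(1+\eps)^{3\phi}\val(z)$. The time is polynomial in $|I|$, $1/\eps$, and the encoding lengths of the MILP and its solution.
\end{theorem}

The proof first places containers on machines and then places jobs in containers. A \emph{plan} of class $(s,w)$ is a schedule of containers on one machine of speed $s$ that respects their release dates and ends by time $(1+\eps)w$. Its containers need not be admissible for $(s,w)$. A plan of a major class with containers of major types has a profile, defined as for configurations.

\paragraph{Rounding the major counters without loss.}
\begin{lemma}\label{lem:splice}
We can compute a multiset of plans whose profiles sum to exactly $\sum_cz^1_c\pi(c)$.
\end{lemma}
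\begin{proof}
By \eqref{eq:chi} and \eqref{c:int}, $\sum_cz^1_ca(c)=\sum_by_ba(b)$. Replace $z^1$ by a basic non-negative vector with the same $2|B|$ left-hand sides in \eqref{c:heavy} and \eqref{c:int}. This preserves $\sum_cz^1_ca(c)$ and leaves at most $14D\leq\eps^{-3}$ positive entries.

Take $\lfloor z^1_c\rfloor$ copies of the walk of each $c$. By \eqref{c:mach} there are at most $m$ copies in total. For $b\in B$, let
\[
\gamma_b=y_b-\sum_c\chi_{cb}\lfloor z^1_c\rfloor=\sum_c\chi_{cb}\big(z^1_c-\lfloor z^1_c\rfloor\big)\ .
\]
The first expression shows that $\gamma_b$ is an integer. The second shows that $|\gamma_b|\leq\eps^{-16}$, and hence $\sum_b|\gamma_b|\leq\eps^{-19}$. Moreover,
\begin{equation}\label{eq:corr}
\sum_c\lfloor z^1_c\rfloor a(c)+\sum_b\gamma_b\,a(b)=\sum_cz^1_ca(c)\ .
\end{equation}
By \eqref{c:heavy}, each $b\in B$ occurs in at least $\eps^{-20}-\eps^{-3}\geq\eps^{-19}$ copies. So we can greedily select, for each $b$, exactly $|\gamma_b|$ copies that contain $b$, without selecting any copy twice.

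Let $f_1\cdots f_l$ be a copy selected for $b$, and let $f_o=b$. We replace this copy by a prefix and a suffix, namely by
\begin{align*}
&f_1\cdots f_o\quad\text{and}\quad f_o\cdots f_l &&\text{if }\gamma_b>0\ ,\\
&f_1\cdots f_{o-1}\quad\text{and}\quad f_{o+1}\cdots f_l &&\text{if }\gamma_b<0\ .
\end{align*}
The first case adds one occurrence of $b$, and the second deletes one. After all replacements, the vectors of all steps sum to the vector in \eqref{eq:corr}.

Discard the empty pieces, and regard a piece that is an entire walk as an uncut copy. Every other prefix ends at an inner node and contributes $+1$ to its coordinate. Every other suffix begins at an inner node and contributes $-1$ to its coordinate. There are no further contributions at inner nodes, and the right-hand side of \eqref{eq:corr} is zero there. Hence, at each inner node, as many prefixes end as suffixes begin. Match them arbitrarily.

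An uncut copy becomes a plan by taking its timetable. Consider a prefix of $c$ and a suffix of $c'$ that are matched at the node $(s,t)$. Both configurations have speed $s$. In the timetable of $c$, the containers of the prefix end by time $t$. In the timetable of $c'$, the container that precedes the suffix ends at a time $\theta\le w_{c'}$ with $\up\theta=t$, and $\theta+\eps w_{c'}\geq t$ by \eqref{eq:date}. Run the prefix as in $c$, and run the suffix as in $c'$ with a delay of $\eps w_{c'}$. The two parts do not overlap, and no container starts before its release date. As $t\le w_{c'}$, everything ends by time $(1+\eps)w_{c'}$, even if the suffix has no container. So we obtain a plan of class $(s,w_{c'})$, and this class is the label of the last step of the suffix.

The profile of each plan thus counts the labels of its steps. The claim follows from the label coordinates of \eqref{eq:corr}.
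\qed\end{proof}

We add $z^0_c$ copies of the timetable of each major configuration $c$. The plans now contain exactly $\sum_{c\text{ major}}n_c(g)z_c$ containers of each type $g$. The number of plans in each major class equals the sum of the counters of that class.

\paragraph{Rounding the minor counters.}
In each minor class $(s,w)$, replace the counters by a basic non-negative vector that has the same sum and the same number of containers of each type. At most $2L\tau+1\leq\eps^{-3}$ counters stay positive. Round them down, and add the corresponding timetables to our plans. The containers lost in this class have total size at most $\eps^{-3}sw$. Let $N'_g$ be the number of containers of type $g$ in all plans. Then $N'_g\leq N_g$, and
\begin{equation}\label{eq:lost}
\sum_gP_g(N_g-N'_g)\leq\eps^{-3}\sum_{(s,w)\text{ minor}}sw\ .
\end{equation}
By \eqref{c:mach}, we can give each plan its own machine of the right speed. The classes in \eqref{c:fast} are major. Hence some machine $i^*$ of speed at least $\eps$ receives a plan with load bound $W$.

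\paragraph{Allocating the jobs.}
For a size $p$ and a type $g$, let $\nu_{pg}=\sum_{j:p_j=p}x_{jg}$. We proceed in three phases.
\begin{enumerate}
\item For each size $p$, list its jobs in non-decreasing order of demand. Go over the types in non-decreasing order of release date, and give the next $\lfloor\nu_{pg}\rfloor$ jobs of the list to type $g$.
\item Put the jobs given to a type into the containers of this type, as long as containers are available. A slot receives one job. A bag receives jobs until their total size reaches $P_g$, so this total is at most $(1+\eps)P_g$. Stretch all plans in time by the factor $1+\eps$, and run the jobs of each container within its time interval.
\item The jobs that are not in a container are \emph{leftover jobs}. Run them on machine $i^*$, without idle time, from time $(1+\eps)^2W$ on.
\end{enumerate}

\begin{lemma}\label{lem:feasible}
The resulting schedule is feasible.
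\end{lemma}
\begin{proof}
No two jobs overlap on a machine, so we only have to check the resource. Constraints \eqref{c:assign} and \eqref{c:res} give $\sum_jd_j\leq Q(W)$, which settles all times $t\geq W$.

Let $t<W$. A job that starts by time $t$ was given to a type with $r_g\leq t$. Put $\bar x_j=\sum_{g:r_g\leq t}x_{jg}\in[0,1]$. The jobs of size $p$ given to these types are jobs of least demand among those of size $p$, and their number is at most $\sum_{j:p_j=p}\bar x_j$. Hence their demand is at most $\sum_{j:p_j=p}d_j\bar x_j$. By \eqref{c:res} and the monotonicity of $Q$, the sum of these bounds over all $p$ is at most $Q(t)$.
\qed\end{proof}

\paragraph{Bounding the total size of the leftover jobs.}
\begin{lemma}\label{lem:left}
The leftover jobs have total size at most $\eps^2W$.
\end{lemma}
\begin{proof}
Consider the first phase. A job of size $p>\kappa W$ is accepted only by slots of size $p$, and these occur only in major configurations. For such a slot type, $\nu_{pg}=N_g=N'_g$ is an integer. So no job of this size is left.

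Write $\kappa=(1+\eps)^{-l_0}$, where $l_0<L$. Each of the other sizes has the form $p=(1+\eps)^{-l}W$ with $l\geq l_0$. A type that accepts $p$ has $P_g\in[p,W]$ and $r_g\in[\eps p,W]$. There are at most $2(l+1)(l+L)\leq2(l+L)^2$ such types. So the first phase leaves at most $2(l+L)^2$ jobs of size $p$.

Consider the second phase. By \eqref{c:slot} and \eqref{c:bag}, the jobs given to type $g$ have total size at most $P_gN_g$. If one of them is left, then each of the $N'_g$ containers holds a total size of at least $P_g$. So the total size left in this phase is bounded by \eqref{eq:lost}. At most $l+1\le(l+L)^2$ classes satisfy $sw=(1+\eps)^{-l}W$, and a minor class has $l\geq l_0$.

For $o\geq0$ we have $l_0+o+L\leq2L(o+1)$. Also, $\sum_{o\geq0}(o+1)^2(1+\eps)^{-o}\leq2(1+\eps)^3\eps^{-3}\leq3\eps^{-3}$. Therefore the total size of the leftover jobs is at most
\[
(2+\eps^{-3})\,W\sum_{l\geq l_0}(l+L)^2(1+\eps)^{-l}\leq24L^2\eps^{-6}\kappa W\leq\eps^2W\ ,
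\]
where the last inequality uses \eqref{eq:small} and $\kappa\leq\eps^{11}$.
\qed\end{proof}

Machine $i^*$ thus ends by time $(1+\eps)^2W+\eps W\leq(1+\eps)^3W$. Any other machine whose plan has load bound $w$ ends by time $(1+\eps)^2w$. In each class, the number of plans is at most the sum of the counters. So the cost is at most $(1+\eps)^{3\phi}\val(z)$, and Theorem \ref{thm:transform} is proved.

\paragraph{Summary of the scheme.}
We round the instance and solve the MILP for every guess. We transform each solution found into a schedule, and we output the one whose MILP value is least. If $\phi$ is not an integer, we use rational upper approximations of the coefficients $w^\phi$ within a factor of $1+\eps$. By Proposition \ref{prop:round} and Theorems \ref{thm:relax} and \ref{thm:transform}, the approximation ratio is at most $(1+\eps)^{12\phi+1}$. By Lemma \ref{lem:guesses} and Section \ref{sec:milp}, the running time is $2^{O(D\log(1/\eps))}\cdot\poly(|I|)$. Here $D=5L\tau$ is $O(\eps^{-2}\log^2(1/\eps))$ in general, and $O(\eps^{-2}\log(1/\eps))$ for $\psi=1$. Scaling $\eps$ by a constant gives our first result.

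\begin{theorem}\label{thm:main}
For all $\psi\in[0,1]$ and $\phi>1$, problem \prob\ has a deterministic EPTAS with running time $2^{O(\eps^{-2}\log^3(1/\eps))}+\poly(|I|)$. For $\psi=1$, the running time is $2^{O(\eps^{-2}\log^2(1/\eps))}+\poly(|I|)$.
\end{theorem}

\section{The lower bound}\label{sec:lower}
We encode a formula with about $k^2\lambda$ variables in an instance with $\lambda$ speeds and a time horizon of $O(k)$. The instance has $2^{O(k\lambda)}$ jobs, which is subexponential in the size of the formula. The formula is stored in the digits of the job multiplicities. The reduction passes through an array of equations and a packing problem.

Call a 3-SAT formula \emph{restricted} if each clause has at most three literals, on distinct variables, and each variable occurs exactly three times, twice with one sign and once with the other. The following standard transformation \cite{Tov84} makes a formula restricted. Remove tautologies and repeated literals, and eliminate the variables that occur with one sign only. Then replace the $r\geq2$ occurrences of each variable by new variables $v_1,\ldots,v_r$, and add the clauses $\neg v_1\vee v_2,\ldots,\neg v_r\vee v_1$. The new number of variables is at most three times the original number of clauses. Hence, under ETH, there is $\delta_0>0$ such that restricted formulas with $N$ variables cannot be decided in time $O(2^{\delta_0N})$.

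Fix a restricted formula with $N\ge2$ variables and an integer $\lambda$ with $1\leq\lambda\leq N$. Put
\[
a=\big\lceil\sqrt{N/\lambda}\,\big\rceil\ ,\qquad k=45a\ ,\qquad h=9a\lambda\ ,\qquad M=6^{k\lambda}\ .
\]

\subsection{From the formula to a packing problem}
The first step groups variables and clauses greedily, in the spirit of \cite{CFG17}.

\begin{lemma}\label{lem:array}
In polynomial time we can find integers $\alpha_{ti},\beta_{ti},R_t,C_i\in[0,M]$, for $1\leq t<k$ and $1\leq i\leq h$, with $C_i\leq\sum_t\beta_{ti}$ and the following property. The formula is satisfiable if and only if there are $\xi_{ti}\in\{0,1\}$ such that
\begin{equation}\label{eq:array}
\sum_i\alpha_{ti}\xi_{ti}=R_t\quad\text{for all }t\ ,\qquad\sum_t\beta_{ti}\xi_{ti}=C_i\quad\text{for all }i\ .
\end{equation}
\end{lemma}
\begin{proof}
We regard $(t,i)$ as the cell in row $t$ and column $i$. Let $\rho=a+6$, so that $3\rho<k$. Put the variables one by one into the rows $1,\ldots,\rho$, so that no row gets more than $a\lambda$ variables and variables that share a clause get different rows. This is possible, because at any moment fewer than $a$ rows are full, and a variable shares a clause with at most six others.

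Next put the clauses one by one into columns. A clause in column $i$ occupies, for each of its literals, the cell of column $i$ in the row of the literal's variable. We never occupy a cell twice. This is possible, because each row accounts for at most $3a\lambda$ literals, so fewer than $9a\lambda=h$ columns are blocked for the current clause. The bit $\xi_{ti}$ of an occupied cell stands for the truth value of its literal. All coefficients and right-hand sides are initially zero.

Consider the $l$-th variable of row $t$. Its two cells of equal sign get the coefficient $\alpha=6^l$, its third cell gets $\alpha=2\cdot6^l$, and we add $2\cdot6^l$ to $R_t$. There are no carries in base $6$. So the row equations say that $\xi+\xi'+2\xi''=2$ for the three cells of every variable. The solutions are $(1,1,0)$ and $(0,0,1)$, which correspond to the two truth values of the variable.

Consider a clause in column $i$ whose first literal lies in row $t$. The clauses of a column have different values of $t$. The cells of the clause, and the two extra cells $(t+\rho,i)$ and $(t+2\rho,i)$, get the coefficient $\beta=6^t$. We add $3\cdot6^t$ to $C_i$. Each clause has between three and five such cells, so $C_i\leq\sum_t\beta_{ti}$, and again there are no carries. The column equations say that for every clause, the number of true literals plus the two extra bits equals $3$. The extra bits occur nowhere else, so this can be achieved exactly when the clause is satisfied.
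\qed\end{proof}

An instance of the \emph{packing problem} has bins $t$ with capacities $T_t$, item types $v$ with weights $\mu_v$ and multiplicities $n_v$, and bounds $U_{tv}$. A \emph{packing} consists of integers $0\leq X_{tv}\leq U_{tv}$ such that
\begin{equation}\label{eq:pack}
\sum_v\mu_vX_{tv}\leq T_t\quad\text{for all }t\ ,\qquad\sum_tX_{tv}\geq n_v\quad\text{for all }v\ .
\end{equation}

\begin{lemma}\label{lem:pack}
In polynomial time we can construct an instance with $k$ bins and $k\lambda$ item types that has a packing if and only if the formula is satisfiable. The weights and capacities are positive integers, $U_{tv}\leq kM$, and $n_v\leq\sum_tU_{tv}$. Every packing satisfies \eqref{eq:pack} with equality.
\end{lemma}
\begin{proof}
For a row $t<k$, consider $5h=k\lambda$ non-negative integer unknowns with the bounds
\[
Y_i\leq1\ ,\quad F_i\leq\alpha_{ti}\ ,\quad F'_i\leq M-\alpha_{ti}\ ,\quad G_i\leq\beta_{ti}\ ,\quad G'_i\leq M-\beta_{ti}\qquad(1\leq i\leq h)\ ,
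\]
and the $2h+1$ equations
\begin{equation}\label{eq:bin}
F_i+F'_i+MY_i=M\ ,\quad G_i+G'_i+MY_i=M\quad(1\leq i\leq h)\ ,\qquad\sum_iF_i=R_t\ .
\end{equation}
If $Y_i=1$, the other four unknowns with index $i$ must be zero. If $Y_i=0$, they must be at their upper bounds. Thus, with $\xi_{ti}=1-Y_i$, the solutions of \eqref{eq:bin} correspond to the solutions of the equation for row $t$ in \eqref{eq:array}, and they satisfy $G_i=\beta_{ti}\xi_{ti}$.

Within the bounds, both sides of each equation lie in $[0,hM]$. Multiply the $l$-th equation by $(hM+1)^l$ and add the results. By the uniqueness of representations in base $hM+1$, the sum is equivalent to \eqref{eq:bin}. We write it as $\sum_v\mu_vX_{tv}=T_t$, where $v$ ranges over the names of the unknowns. The numbers $\mu_v$ and $T_t$ are positive, and $\mu_v$ does not depend on $t$. This defines the item types and the bins $t<k$, with their bounds $U_{tv}$.

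For $v=G_i$, let $n_v=C_i$ and $U_{kv}=0$. For every other item type, let $n_v=U_{kv}=kM$. Finally, let
\[
T_k=\sum_v\mu_vn_v-\sum_{t<k}T_t\ .
\]
This number is positive. Indeed, substituting the multiplicities into a left-hand side of \eqref{eq:bin} gives at least $kM$, while the corresponding $k-1$ right-hand sides sum to at most $(k-1)M$.

Since $\sum_tT_t=\sum_v\mu_vn_v$, every packing satisfies \eqref{eq:pack} with equality. Its bins $t<k$ then give bits that satisfy the row equations, and the item types $G_i$ give the column equations. Conversely, a solution of \eqref{eq:array} determines the contents of the bins $t<k$. These bins use exactly $C_i$ items of type $G_i$, and at most $(k-1)M$ items of any other type. The remaining items respect the bounds of bin $k$ and have total weight $T_k$.
\qed\end{proof}

\subsection{From the packing problem to a schedule}
We now assume that $4^{\lambda-1}\leq k$.

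\paragraph{Machines.}
Identify the item types $v$ with the pairs of a \emph{level} $\ell(v)\in\{0,\ldots,\lambda-1\}$ and a \emph{position} $o(v)\in\{1,\ldots,k\}$. Level $\ell$ has $m_\ell=\sum_{v:\ell(v)=\ell}\sum_tU_{tv}$ machines of speed $4^{-\ell}$. Each job also has a level. Its \emph{length} is its processing time on the machines of its own level.

\paragraph{Jobs.}
Let $H=2+\max_t\big(T_t+\sum_v\mu_vU_{tv}\big)$. For each item type $v$ we create the following jobs of level $\ell(v)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
Jobs & Number & Length & Demand\\ \hline
opening jobs of bin $t$, for each $t$ & $U_{tv}$ & $20k+2t$ & $0$\\
main jobs of bin $t$, for each $t$ & $U_{tv}$ & $20k+2o(v)-2t$ & $H^t\mu_v$\\
long closing jobs & $n_v$ & $20k-2o(v)$ & $H^{k+1}$\\
short closing jobs & $\sum_tU_{tv}-n_v$ & $20k-2o(v)-1$ & $H^{k+1}$\\ \hline
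\end{tabular}
\end{center}
Level $\ell$ has $m_\ell$ opening jobs, $m_\ell$ main jobs, and $m_\ell$ closing jobs. All lengths are at least $17k$.

\paragraph{Supply.}
For $t=1,\ldots,k$, the resource arrives at the times $20k+2t$ and $20k+2t+1$, in such quantities that
\[
Q(20k+2t)=H^t(T_t+1)-1\ ,\qquad Q(20k+2t+1)=H^{t+1}-1\ .
\]
These values are increasing. A last quantity $mH^{k+1}$ arrives at time $40k$, where $m=\sum_\ell m_\ell$. The instance has $3m=2^{O(k\lambda)}$ jobs, and each of its numbers has $\poly(k\lambda)$ bits. So it can be written down in time $2^{O(k\lambda)}$.

\begin{lemma}\label{lem:sched}
If there is a packing, then there is a feasible schedule of makespan $60k$. If there is a feasible schedule of makespan less than $60k+1$, then there is a packing.
\end{lemma}
\begin{proof}
Let $X$ be a packing. Give each main job its own machine of its level, and start an opening job of the same bin and level there at time $0$. Of the main jobs of bin $t$ and item type $v$, start $X_{tv}$ at time $20k+2t$ and the others at time $20k+2t+1$. Exactly $n_v$ main jobs of item type $v$ end at time $40k+2o(v)$, and we follow them by the long closing jobs of $v$. The others end one time unit later, and we follow them by the short closing jobs of $v$. Every machine ends at time $60k$.

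The main jobs of bin $t$ demand at most $(H-1)H^t$ in total, so those of the bins before $t$ demand at most $H^t-1$. Hence the consumption is at most $H^t-1+H^tT_t$ at time $20k+2t$, and at most $H^{t+1}-1$ one time unit later. The closing jobs start after time $40k$. So the schedule is feasible.

Conversely, take a feasible schedule of makespan less than $60k+1$. Because of its demand, a main job of bin $t$ cannot start before time $20k+2t$, and a closing job cannot start before time $40k$. We prove by induction on $\ell$ that the machines of level $\ell$ process exactly the jobs of level $\ell$, and we determine how these jobs are arranged.

By induction, a job of level $\ell$ is not on a faster machine. On a slower machine it would take at least $68k$ time units. So all $3m_\ell$ jobs of the level are on its own machines. Four of them would take at least $68k$ time units, so each of these machines has exactly three. The first of the three is an opening job, since otherwise the machine would end no earlier than $20k+3\cdot17k$. A closing job must be the last of the three, since otherwise the machine would end no earlier than $40k+2\cdot17k$. By counting, each machine has an opening job, a main job, and a closing job, in this order.

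Consider one such machine. Let its opening job belong to bin $t'$, its main job to bin $t$ and item type $v$, and its closing job to item type $v'$. The main job ends no earlier than $40k+2o(v)$, and the closing job starts before $40k+2o(v')+2$. Hence $o(v)\leq o(v')$. The two sides have the same sum over the machines of the level, so $v=v'$ on each of them. It follows that the main job starts before $20k+2t+2$, and hence $t'\leq t$. Summing again gives $t'=t$ on each machine.

The three jobs therefore have total length at least $60k-1$, and fewer than two time units remain. A job of a later level would take at least $17k/4^{\lambda-1}\geq17$ time units on this machine, so it does not fit. This completes the induction.

Let $X_{tv}\le U_{tv}$ be the number of main jobs of bin $t$ and item type $v$ that start before time $20k+2t+1$. Every main job that is followed by a long closing job is counted, so $\sum_tX_{tv}\geq n_v$. The resource constraint gives $H^t\sum_v\mu_vX_{tv}\leq H^t(T_t+1)-1$, and thus $\sum_v\mu_vX_{tv}\leq T_t$. So $X$ is a packing.
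\qed\end{proof}

\begin{theorem}\label{thm:lower}
Assume ETH, and fix $\psi\in(0,1]$ and $\phi>1$. There is $\delta>0$ such that \prob\ has no approximation scheme with running time $2^{\delta\eps^{-2}\log(1/\eps)}\cdot\poly(|I|)$, and its restriction to identical machines has none with running time $2^{\delta\eps^{-2}}\cdot\poly(|I|)$.
\end{theorem}
\begin{proof}
Let $Z=60k$ and $\eps=1/(3Z)$. Multiply all sizes and supply dates of the above instance by a rational $\eta>0$ with $(1-\psi)m(\eta Z)^\phi\leq\psi\eta/3$. Since $\phi>1$, there is such an $\eta$ with $O(k\lambda)$ bits.

If the formula is satisfiable, then the optimal cost is at most $\psi\eta(Z+1/3)$ by Lemmas \ref{lem:pack} and \ref{lem:sched}. A $(1+\eps)$-approximate schedule then costs less than $\psi\eta(Z+1)$, so its makespan is less than $\eta(Z+1)$. If the formula is not satisfiable, then by the same lemmas no feasible schedule has such a makespan. Thus one call of an approximation scheme decides the formula.

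For the first claim, take $\lambda=\lceil(\log_2N)/8\rceil$. Then $4^{\lambda-1}\leq N^{1/4}\leq k$, and $\eps^{-2}\log(1/\eps)=O(k^2\lambda)=O(N)$. For the second claim, take $\lambda=1$. Then the machines are identical, and $\eps^{-2}=O(N)$. In both cases, the encoding length and the time of the construction are $2^{O(k\lambda)}=2^{o(N)}$. A scheme with the stated running time would decide restricted formulas in time $2^{O(\delta N)+o(N)}$. For small $\delta$, this contradicts ETH.
\qed\end{proof}

\begin{remark}\label{rem:norm}
Suppose that the cost is the norm $(\sum_i\Lambda_i^\phi)^{1/\phi}$, and that $\phi$ is an integer given in unary in the input. Our scheme for $\psi=0$ approximates this norm within $(1+\eps)^{12}$, so the first bound of Theorem \ref{thm:main} holds with constants that do not depend on $\phi$. The bounds of Theorem \ref{thm:lower} hold as well. Indeed, for $\phi=3Z\lceil\log_2m\rceil$, the norm lies between the makespan and $1+1/(3Z)$ times the makespan, and the same proof applies without scaling.
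\end{remark}

\begin{thebibliography}{99}

\bibitem{BHWZ15}
Bader, J., Hildebrand, R., Weismantel, R., Zenklusen, R.: Mixed integer reformulations of integer programs and the affine TU-dimension of a matrix. arXiv:1508.02940 (2015)

\bibitem{BBJMS23}
Berndt, S., Brinkop, H., Jansen, K., Mnich, M., Stamm, T.: New support size bounds for integer programming, applied to makespan minimization on uniformly related machines. arXiv:2305.08432 (2023)

\bibitem{CR82}
Carlier, J., Rinnooy Kan, A.H.G.: Scheduling subject to nonrenewable-resource constraints. Oper. Res. Lett. 1 (1982)

\bibitem{CJZ13}
Chen, L., Jansen, K., Zhang, G.: On the optimality of approximation schemes for the classical scheduling problem. arXiv:1310.0398 (2013)

\bibitem{CTV21}
Chen, L., Tao, L., Verschae, J.: Tight running times for minimum $\ell_q$-norm load balancing: beyond exponential dependencies on $1/\epsilon$. arXiv:2107.06261 (2021)

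\bibitem{CFG17}
Cygan, M., Fomin, F.V., Golovnev, A., Kulikov, A.S., Mihajlin, I., Pachocki, J., Soca{\l}a, A.: Tight lower bounds on graph embedding problems. J. ACM 64 (2017)

\bibitem{ES06}
Eisenbrand, F., Shmonin, G.: Carath\'eodory bounds for integer cones. Oper. Res. Lett. 34 (2006)

\bibitem{EL14}
Epstein, L., Levin, A.: An efficient polynomial time approximation scheme for load balancing on uniformly related machines. Math. Program. 147 (2014)

\bibitem{GHK05}
Grigoriev, A., Holthuijsen, M., van de Klundert, J.: Basic scheduling problems with raw material constraints. Naval Res. Logist. 52 (2005)

\bibitem{Gyo17}
Gy\"orgyi, P.: A PTAS for a resource scheduling problem with arbitrary number of parallel machines. Oper. Res. Lett. 45 (2017)

\bibitem{GK17}
Gy\"orgyi, P., Kis, T.: Approximation schemes for parallel machine scheduling with non-renewable resources. European J. Oper. Res. 258, 113--123 (2017)

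\bibitem{HS88}
Hochbaum, D.S., Shmoys, D.B.: A polynomial approximation scheme for scheduling on uniform processors: using the dual approximation approach. SIAM J. Comput. 17 (1988)

\bibitem{IPZ01}
Impagliazzo, R., Paturi, R., Zane, F.: Which problems have strongly exponential complexity? J. Comput. Syst. Sci. 63 (2001)

\bibitem{Jan10}
Jansen, K.: An EPTAS for scheduling jobs on uniform processors: using an MILP relaxation with a constant number of integral variables. SIAM J. Discrete Math. 24 (2010)

\bibitem{Jan26}
Jansen, K.: An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761 (2026)

\bibitem{JKV20}
Jansen, K., Klein, K.-M., Verschae, J.: Closing the gap for makespan scheduling via sparsification techniques. Math. Oper. Res. 45 (2020)

\bibitem{JSS25}
Jansen, K., Schumacher, B., Solis-Oba, R.: Faster EPTAS for scheduling on uniform machines. Technical Report 2501, Kiel University (2025)

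\bibitem{JL21}
Jaykrishnan, G., Levin, A.: EPTAS for load balancing problem on parallel machines with a non-renewable resource. arXiv:2108.04071 (2021)

\bibitem{Kan87}
Kannan, R.: Minkowski's convex body theorem and integer programming. Math. Oper. Res. 12 (1987)

\bibitem{KL19}
Kones, I., Levin, A.: A unified framework for designing EPTAS for load balancing on parallel machines. Algorithmica 81 (2019)

\bibitem{Len83}
Lenstra, H.W.: Integer programming with a fixed number of variables. Math. Oper. Res. 8 (1983)

\bibitem{PSW19}
Paat, J., Schl\"oter, M., Weismantel, R.: The integrality number of an integer program. arXiv:1904.06874 (2019)

\bibitem{Slo84}
S{\l}owi\'nski, R.: Preemptive scheduling of independent jobs on parallel machines subject to financial constraints. European J. Oper. Res. 15 (1984)

\bibitem{Tov84}
Tovey, C.A.: A simplified NP-complete satisfiability problem. Discrete Appl. Math. 8 (1984)

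\bibitem{VdC99}
Val\'erio de Carvalho, J.M.: Exact solution of bin-packing problems using column generation and branch-and-bound. Ann. Oper. Res. 86 (1999)

\end{thebibliography}
\end{document}
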